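\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Sl}{\operatorname{SL}}
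\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Poincar\'e series and central derivatives]{Poincar\'e series, Heegner divisors and central derivatives of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier and Ono showed that certain harmonic weak Maass forms of weight $1/2$ have an algebraic coefficient of index $\Delta$ exactly when the twist by $\Delta$ of a weight $2$ modular $L$-function has vanishing central derivative. We give a short proof, for all levels and coefficient fields, which needs no theta lift, no Borcherds product, and no modularity theorem for Heegner divisors. A Gauss sum computation relates one Poincar\'e series to one Heegner divisor, and we apply the same Hecke operator to both. Transcendence theory and the Gross--Zagier formula then give the result.
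\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

By theorems of Waldspurger \cite{Wa1} and of Kohnen and Zagier \cite{KZ,K}, the central values of the quadratic twists of a weight $2$ newform can be read off from a cusp form of weight $3/2$. Bruinier and Ono \cite{BO} discovered that a harmonic weak Maass form of weight $1/2$ lying above this cusp form also detects the vanishing of the central derivatives. The purpose of this paper is to give a simpler proof of their theorem.

We state the theorem here for prime level, and in Section~\ref{sect:main} for every level. Write $\tau=u+iv$, $e(x)=e^{2\pi ix}$ and $q=e(\tau)$, and put
\[
\xi_k f=2iv^k\,\overline{\partial f/\partial\bar\tau},\qquad \Delta_k=-\xi_{2-k}\,\xi_k .
\]
A \emph{harmonic weak Maass form} of weight $k$ transforms like a modular form of that weight, is annihilated by $\Delta_k$, and at each cusp differs by an exponentially small function from a polynomial in the inverse of the local parameter. This polynomial, constant term included, is its \emph{principal part}.

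Let $p$ be a prime, and let $G\in S_2(\Gamma_0(p))$ be a normalized newform whose $L$-function has root number $-1$. Its coefficients generate a totally real field $F_G$. A form of weight $k\in\{1/2,3/2\}$ on $\Gamma_0(4p)$ lies in the \emph{plus space} if it is supported on exponents $n$ for which $(-1)^{k-1/2}n$ is a square modulo $4p$. Let $g=\sum b_g(n)q^n$ be a weight $3/2$ newform in the plus space which corresponds to $G$ and has coefficients in $F_G$. Let
\[
f_g(\tau)=\sum_{n\gg-\infty}c_g^+(n)q^n+\sum_{n<0}c_g^-(n)\,\Gamma(\tfrac12,4\pi|n|v)\,q^n
\]
be any weight $1/2$ harmonic weak Maass form in the plus space with $\xi_{1/2}f_g=\|g\|^{-2}g$ whose principal part at $\infty$ has coefficients in $F_G$. Our proof will also produce such a form. The Petersson products defining $\|g\|$ and $\|G\|$ are divided by the index of the group in $\Sl_2(\Z)$, as in \cite{K}. We count $1$ as a fundamental discriminant, and we write $\chi_\Delta=\leg{\Delta}{\cdot}$.

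\begin{theorem}[Bruinier--Ono]\label{thm:intro}
Let $\Delta$ be a fundamental discriminant with $\leg{\Delta}{p}=1$.
\begin{enumerate}
\item If $\Delta<0$, then
\[
L(G,\chi_\Delta,1)=2\pi^2\|G\|^2\|g\|^2\sqrt{|\Delta|}\;c_g^-(\Delta)^2 .
\]
\item If $\Delta>0$, then $c_g^+(\Delta)$ lies in $F_G$ when $L'(G,\chi_\Delta,1)=0$, and it is transcendental otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is a restatement of Kohnen's formula, and all of the work lies in (2). The numerical factor in (1) depends on the scaling of the norms. With the conventions above it is $2$, in place of the $32$ printed in the preprint version of \cite{BO}.
\end{remark}

As in \cite{BO}, we realize $c_g^+(\Delta)$ as a coefficient of the canonical differential of the third kind of a Heegner divisor. Bruinier and Ono attach such a divisor to every harmonic weak Maass form, and they construct the differential as a regularized integral against a twisted Siegel theta function. They must then locate the divisor of $f_g$ in the Jacobian. For this they develop generalized Borcherds products and prove a twisted Gross--Kohnen--Zagier theorem. The later treatments known to us \cite{Br2,AGOR,ABS} also rest on theta lifts, and they refer to \cite{BO} for the link with central derivatives.

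We avoid all of these constructions by choosing the divisor first. Fix one fundamental discriminant $d<0$, prime to $\Delta$, with $L(G,\chi_d,1)\neq0$. Let $Z$ be the Heegner divisor of discriminant $d\Delta$, weighted by the genus character. Let $P$ be the weight $1/2$ Poincar\'e series with a pole $q^{d}$, and let $\Phi$ be the weight $0$ Poincar\'e series with the pole $q^{-1}$. A term by term comparison shows that, with a suitable normalization,
\begin{equation}\label{eq:intro}
\sqrt\Delta\;c^+_{P|T}(\Delta)=\Phi(TZ)
\end{equation}
for every Hecke operator $T$. Now take for $T$ a projector onto $G$. Then $P|T$ is a multiple of $f_g$ up to a weakly holomorphic form, and the class of $TZ$ is by construction the point in the Gross--Zagier formula. By the residue theorem, $-\Phi(TZ)$ is the first coefficient of the canonical differential of $TZ$. This coefficient is algebraic only if the point vanishes.

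Several of these steps have a history. Identities like \eqref{eq:intro} begin with Zagier \cite{Za}. They were proved with Poincar\'e series in level one by Bringmann and Ono \cite{BrO} and by Duke, Imamo\=glu and T\'oth \cite{DIT}, and with theta lifts in general level in \cite{AGOR,AS}. L\"obrich \cite{Lo} identified the traces of weight $0$ Poincar\'e series with the coefficients of weight $2$ forms having poles at Heegner points. The underlying identity of exponential sums is due to Kohnen \cite{K} and to Gross, Kohnen and Zagier \cite{GKZ}; for its general form see Andersen, Anderson and Woodall \cite{AAW}. We need it only for coprime $d$ and $\Delta$, and in that case we give a short proof which treats all primes alike. The Hecke projector, and the use of cycles on which complex conjugation acts by a sign, appear in Bruinier's paper \cite{Br2}. Our contribution is the short proof just mentioned, together with the observation that this special case of \eqref{eq:intro} yields the whole theorem.

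\begin{remark}
We share with \cite{BO} the use of the formulas of Waldspurger and of Gross and Zagier. To find $d$ we quote a standard nonvanishing theorem. The transcendence theorem of Scholl \cite{Sch} used in \cite{BO} concerns divisors with rational coefficients, and it suffices here when $F_G=\Q$. To allow every $F_G$, we adapt Scholl's argument and quote W\"ustholz's analytic subgroup theorem. No result of \cite{BO} is used. The theorems of that paper on Borcherds products and on the divisors attached to arbitrary forms are bypassed, and we do not reprove them.
\end{remark}

Section~\ref{sect:prel} fixes notation and lists standard facts. Section~\ref{sect:diff} treats differentials of the third kind, and Section~\ref{sect:poincare} proves \eqref{eq:intro}. The theorem is deduced in Section~\ref{sect:main}, and Section~\ref{sect:ex} contains two examples.

\section{Preliminaries}\label{sect:prel}

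Fix $N\geq1$, a fundamental discriminant $\Delta$ of sign $\eps$, and an integer $r$ with $\Delta\equiv r^2\pmod{4N}$. If $\Delta<0$, then $\sqrt\Delta$ means $i\sqrt{|\Delta|}$.

\subsection{The Weil representation}
Let $\frake_j$ be the standard orthonormal basis of $\C[\Z/2N\Z]$, and let $\rho$ be the Weil representation of $\tilde\Gamma=\Mp_2(\Z)$ on this space for the quadratic form $\eps j^2/4N$. It is unitary. For $\gamma=\left(\kzxz{\alpha}{*}{c}{\delta},\sqrt{c\tau+\delta}\right)$ with $c>0$, Shintani's formula \cite[Proposition 1.6]{Shi} reads
\begin{equation}\label{eq:shintani}
\langle\rho(\gamma)\frake_j,\frake_h\rangle=\frac{e(-\eps/8)}{\sqrt{2Nc}}\sum_{x\,(c)}
e\left(\eps\,\frac{\alpha(h+2Nx)^2-2j(h+2Nx)+\delta j^2}{4Nc}\right).
\end{equation}

\subsection{Vector valued modular forms}\label{sect:vv}
Let $H$ be the space of harmonic weak Maass forms of weight $1/2$ and type $\rho$, and let $S$ be the space of cusp forms of weight $3/2$ and type $\bar\rho$. We write the holomorphic part of $f\in H$, and a form $g\in S$, as
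\[
f^+=\sum_{D,j}c_f^+(D,j)\,q^{\eps D/4N}\frake_j,\qquad
g=\sum_{\eps D<0,\;j}b_g(D,j)\,q^{|D|/4N}\frake_j ,
\]
where $D\equiv j^2\pmod{4N}$. Replacing $j$ by $-j$ multiplies either coefficient by $\eps$. By \cite[\S3]{BF}, the operator $\xi=\xi_{1/2}$ maps $H$ to $S$, its kernel is the space $M^!$ of weakly holomorphic forms, and the Petersson product satisfies
\begin{equation}\label{eq:pairing}
(g,\xi f)=\sum_{\eps D<0,\;j}c_f^+(D,j)\,b_g(D,j).
\end{equation}

The spaces $S$ and $M^!$ have bases with rational coefficients \cite{McG}. By results of Skoruppa (see \cite[Theorem 5.7]{EZ} and \cite[\S2]{BS}), the holomorphic forms in $M^!$ are combinations of unary theta series supported on square $D$. For prime $N$, no nonzero one is a cusp form.

\begin{lemma}\label{lem:weak}
Suppose that $\Delta\neq1$, or that $M^!$ contains no nonzero cusp form. If the principal part of $f\in M^!$ has coefficients in a field $F\subset\C$, then $c_f^+(\Delta,r)\in F$.
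\end{lemma}

\begin{proof}
Some $F$-linear combination of a rational basis has the same principal part as $f$. The difference is a cusp form, and so its coefficient of index $\Delta$ is zero.
\end{proof}

If $N=p$ is prime and $\eps=1$, then $\sum f_j(\tau)\frake_j\mapsto\sum f_j(4p\tau)$ identifies $H$ and $S$ with the plus spaces of the introduction (see \cite[\S5]{EZ} and \cite{Zh}). This identification respects Hecke operators, commutes with $\xi$ up to a constant, and multiplies $(g,\xi f)$ by a nonzero rational number.

\subsection{Hecke operators}
Let $\T$ be the polynomial ring over $\R$ in the symbols $T_p$, for primes $p\nmid2N\Delta$. It has a basis $T_m$, indexed by the $m\geq1$ prime to $2N\Delta$, with $T_pT_m=T_{pm}+pT_{m/p}$. Terms with a non-integral index are always zero. This ring acts in the usual way on $S_2(\Gamma_0(N))$ and $S$, where it is self-adjoint, and on real divisors and meromorphic differentials of $X=X_0(N)$. On $H$ we let $T_p$ be $p$ times the usual operator (see \cite[\S4]{EZ}), so that
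\begin{equation}\label{eq:hecke}
c^+_{f|T_p}(D,j)=p\,c_f^+(p^2D,pj)+\leg Dp c_f^+(D,j)+c_f^+(D/p^2,\bar pj),
\end{equation}
where $p\bar p\equiv1\pmod{2N}$. With this scaling, $\xi$ commutes with $\T$. Moreover, we have
\begin{equation}\label{eq:heckem}
c^+_{f|T_m}(\Delta,r)=\sum_{ln=m}\chi_\Delta(l)\,n\,c_f^+(\Delta n^2,rn).
\end{equation}
Indeed, if $A_m(f)$ denotes the right side, then \eqref{eq:hecke} gives $A_m(f|T_p)=A_{pm}(f)+pA_{m/p}(f)$, and \eqref{eq:heckem} follows by induction.

\subsection{Heegner divisors}\label{sect:heegner}
Let $d\equiv h^2\pmod{4N}$ be a fundamental discriminant prime to $\Delta$, with $d\Delta<-4$. Let $\chi$ be the completely multiplicative function with $\chi(p)=\chi_\Delta(p)$ for $p\nmid\Delta$, and $\chi(p)=\chi_d(p)$ for $p\mid\Delta$. Then $\chi(N)=1$. Composed with the norm of ideals, $\chi$ is the genus character of $\Q(\sqrt{d\Delta})$ which cuts out $\Q(\sqrt d,\sqrt\Delta)$.

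Let $\calQ$ be the set of integral forms $Q=[Na,b,c]$ of discriminant $d\Delta$ with $a\geq1$ and $b\equiv rh\pmod{2N}$, and put $z_Q=(-b+\sqrt{d\Delta})/2Na$. Let $\iota$ be complex conjugation on $X$, which is induced by $z\mapsto-\bar z$. We define
\[
Z_0=\sum_{Q\in\calQ/\Gamma_0(N)}\chi(a)\,(z_Q),\qquad Z=\iota Z_0+\eps Z_0 .
\]
The ideal $\Z Na+\Z(-b+\sqrt{d\Delta})/2$ of $Q$ has norm $Na$. It identifies $\calQ/\Gamma_0(N)$ with the class group, and the Galois group of $\Q(\sqrt{d\Delta})$ permutes the $z_Q$ through the Artin map \cite[\S II.1]{GZ}. Together with $\iota Z=\eps Z$, this gives
\begin{equation}\label{eq:galois}
\sigma Z=\frac{\sigma(\sqrt\Delta)}{\sqrt\Delta}\,Z\qquad\text{for all }\sigma\in\Gal(\Qb/\Q).
\end{equation}
Here and below, $\sigma$ acts on the points of a divisor and leaves its coefficients alone.

The Fricke involution $w_N$ and the map $\iota$ send $[Na,b,c]$ to $[Nc,-b,a]$ and $[Na,-b,c]$, respectively. Since $Nac$ is the norm of a principal ideal, we have $\chi(a)=\chi(c)$. Therefore
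\begin{equation}\label{eq:fricke}
Z=(w_N+\eps)Z_0 .
\end{equation}

\section{Differentials of the third kind}\label{sect:diff}

Let $F\subset\R$ be a number field, and let $J$ be the Jacobian of $X$. In this section $E=\sum n_x(x)$ is a divisor of degree $0$ with $x\in X(\Qb)$ and $n_x\in F$, and $[E]$ is its class in $J(\Qb)\otimes_\Z F$.

Up to an additive constant, there is a unique real harmonic function $u_E$ off the support of $E$ with the singularity $n_x\log|z_x|^2$ in a local coordinate $z_x$ at each $x$. The \emph{canonical differential} $\eta_E=\partial u_E$ has simple poles and residue divisor $E$. Its periods are purely imaginary, since $\eta_E+\overline{\eta_E}=du_E$. The uniqueness of $u_E$ shows that $\eta_E$ is linear in $E$, and that
\begin{equation}\label{eq:eta}
\eta_{\dv\phi}=d\phi/\phi,\qquad \eta_{T_pE}=T_p\eta_E,\qquad \eta_{\iota E}=\overline{\iota^*\eta_E}.
\end{equation}
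We write the expansion of a differential at $\infty$ as $\eta=\sum a_n(\eta)q^n\,dq/q$. If $\eta$ is defined over $\Qb$, then the $a_n(\eta)$ are algebraic and $a_n(\sigma\eta)=\sigma a_n(\eta)$.

\begin{lemma}\label{lem:residue}
Let $\Phi$ be harmonic on $X\setminus\{\infty\}$, with $\Phi-q^{-1}$ bounded near $\infty$. If $n_\infty=0$, then $\Phi(E):=\sum n_x\Phi(x)$ equals $-a_1(\eta_E)$.
\end{lemma}

\begin{proof}
The form $\Phi\,\partial u_E+u_E\,\bar\partial\Phi$ is closed away from its singularities. Its integral over a shrinking circle tends to $2\pi i\,n_x\Phi(x)$ at $x\neq\infty$, and to $2\pi i\,a_1(\eta_E)$ at $\infty$. By Stokes' theorem these limits sum to zero.
\end{proof}

\begin{lemma}\label{lem:rational}
If $[E]=0$, then $\eta_E$ is defined over $\Qb$. If in addition $E$ satisfies \eqref{eq:galois}, then $a_1(\eta_E)\in\sqrt\Delta\,F$.
\end{lemma}

\begin{proof}
Expanding $E$ in a $\Q$-basis of $F$ and passing to multiples, we may assume that $E=\dv\phi$ with $\phi\in\Qb(X)^\times$. Then $\eta_E=d\phi/\phi$, and so $\sigma\eta_E=\eta_{\sigma E}$. Under \eqref{eq:galois}, every $\sigma$ therefore fixes $a_1(\eta_E)/\sqrt\Delta$.
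\end{proof}

For the converse we use the following theorem \cite{Wu}, in the form given in \cite[Chapter~6]{HW}.

\begin{theorem}[W\"ustholz]\label{thm:ast}
Let $\calG$ be a connected commutative algebraic group over $\Qb$, and let $V$ be a $\Qb$-subspace of $\Lie\calG$. Suppose that $w\in V\otimes\C$ and $\exp(w)\in\calG(\Qb)$. Then there is a connected algebraic subgroup $\calH$ over $\Qb$ with $\Lie\calH\subset V$ and $w\in\Lie\calH\otimes\C$.
\end{theorem}

\begin{proposition}\label{prop:trans}
If $\iota E=\eps E$ and $\eta_E$ is defined over $\Qb$, then $[E]=0$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the support of $E$, let $U=X\setminus\Sigma$, and let $\Lambda$ be the group of $C\in H_1(U,\Z)$ with $\iota C=\eps C$. For $C\in\Lambda$, the last identity in \eqref{eq:eta} gives
\[
\overline{\int_C\eta_E}=\eps\int_C\iota^*\eta_E=\int_C\eta_E .
\]
This period is also purely imaginary, and so it is zero.

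Let $\calJ$ be the generalized Jacobian of $X$ with modulus $\Sigma$ (see \cite[Chapter V]{Se}). It is an extension of $J$ by a torus. The Abel--Jacobi map $U\to\calJ$, defined over $\Qb$, identifies the dual of $\Lie\calJ$ with $H^0(X,\Omega^1(\Sigma))$, and $H_1(U,\Z)$ with the kernel of $\exp$. Apply Theorem~\ref{thm:ast} with $V=\ker\eta_E$ to each element of a basis of $\Lambda$, and let $\calH$ be the sum of the resulting subgroups. Then $\eta_E$ vanishes on $\Lie\calH$, and $\Lambda\subset\Lie\calH\otimes\C$.

The involution $\iota$ acts antilinearly on $\Lie J\otimes\C=H_1(X,\R)$, and the image of $\Lambda$ spans its $\eps$-eigenspace over $\R$. This image therefore spans $\Lie J\otimes\C$ over $\C$. It follows that $\calH$ maps onto $J$, so that $\calJ/\calH$ is a torus. Now $\eta_E$ comes from an invariant differential on this torus. Pulling back a basis of its characters to $U$, we find that $\eta_E=\sum\beta_i\,d\phi_i/\phi_i$ with $\beta_i\in\Qb$ and $\phi_i\in\Qb(X)^\times$. Taking residues gives $E=\sum\beta_i\dv\phi_i$. Hence $[E]$ vanishes in $J(\Qb)\otimes\Qb$, which contains $J(\Qb)\otimes F$.
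\end{proof}

\section{Poincar\'e series and Heegner divisors}\label{sect:poincare}

We keep the notation of Section~\ref{sect:heegner}. Our goal is the precise form of \eqref{eq:intro}.

\subsection{Exponential sums}
Put $A=(r^2-\Delta)/4N$ and $B=(h^2-d)/4N$. Writing $\bar\alpha$ for the inverse of a unit $\alpha$ modulo $c$, we define
\begin{align*}
K_c(n)&=\frac1c\,e\left(\frac{rhn}{2Nc}\right)\sum_{\alpha\,(c)^*}\sum_{x\,(c)}
e\left(\frac{\alpha(Nx^2+hx+B)+rnx+\bar\alpha An^2}{c}\right),\\
S_a(m)&=\chi(a)\sum_{\substack{b\,(2Na),\ b\equiv rh\,(2N)\\ b^2\equiv d\Delta\,(4Na)}}e\left(\frac{mb}{2Na}\right).
\end{align*}

\begin{lemma}\label{lem:sums}
If $m$ is prime to $\Delta$, then $S_a(m)=\sum_{l\mid(a,m)}\chi_\Delta(l)\,K_{a/l}(m/l)$.
\end{lemma}

\begin{proof}
The form $R(x,y)=Nx^2+rxy+Ay^2$ has discriminant $\Delta$. Put
\[
\Pi(x)=R(x,h)+\Delta B=\frac{(2Nx+rh)^2-d\Delta}{4N}.
\]
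We claim that for every faithful character $\psi$ of $\Z/c\Z$ and every $n$ prime to $\Delta$,
\begin{equation}\label{eq:claim}
\sum_{\alpha,x}\psi\big(\alpha(Nx^2+hx+B)+rnx+\bar\alpha An^2\big)=\chi(c)\sum_{\beta,x}\psi\big(\beta\,\Pi(x)+nx\big).
\end{equation}
Here $\alpha,\beta$ run over the units modulo $c$, and the other variables over all residues. Both sides factor by the Chinese remainder theorem, and so we may assume that $c=p^\nu$. The substitution $(\alpha,x)\mapsto(\bar\alpha,\alpha w)$ turns the left side into
\begin{equation}\label{eq:sym}
\sum_{\alpha,w}\psi\big(\alpha R(w,n)+hw+\bar\alpha B\big).
\end{equation}

Suppose first that $p\nmid\Delta$. For every unit $\beta$ we have $\sum_{x,y}\psi(\beta R(x,y))=\chi_\Delta(c)\,c$. Indeed, for $\nu=1$ the form $R$ is equivalent to $xy$ or to the norm form of $\mathbb F_{p^2}$, and the sum is $p$ or $-p$ accordingly. For $\nu\geq2$ only the terms with $p\mid x,y$ survive, which gives $p^2$ times the sum for $\nu-2$. Take $\beta=\overline{\alpha\Delta}$. Completing the square, by shifting $(x,y)$ by $\alpha\cdot(2An+rw,\,-2Nw-rn)$, we obtain
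\[
\psi\big(\alpha R(w,n)\big)=\frac{\chi_\Delta(c)}{c}\sum_{x,y}\psi\big(\beta R(x,y)+nx-wy\big).
\]
Insert this in \eqref{eq:sym}. The sum over $w$ forces $y=h$, and $\bar\alpha B=\beta\Delta B$. This proves \eqref{eq:claim}.

Suppose next that $p\mid\Delta$, so that $p\nmid dn$. Replacing $\alpha,\beta$ by $n\alpha,n\beta$ and absorbing $n$ into $\psi$, we may assume that $n=1$. Then \eqref{eq:sym} is the left side of \eqref{eq:claim} with $(\Delta,r,A)$ and $(d,h,B)$ interchanged. This interchange fixes $\Pi$. The first case now gives \eqref{eq:claim} with the factor $\chi_d(c)=\chi(c)$.

Finally, write $b=2Nx+rh$ in $S_a(m)$. Following T\'oth \cite{To}, we detect the condition $a\mid\Pi(x)$ with additive characters:
\[
S_a(m)=\frac{\chi(a)}{a}\,e\left(\frac{rhm}{2Na}\right)\sum_{y\,(a)}\sum_{x\,(a)}e\left(\frac{y\,\Pi(x)+mx}{a}\right).
\]
Consider the terms with $(y,a)=l$. Shifting $x$ by $a/l$ shows that they cancel unless $l\mid m$. In that case they sum to $\chi_\Delta(l)K_{a/l}(m/l)$, by \eqref{eq:claim} with $c=a/l$ and $n=m/l$.
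\end{proof}

\subsection{Two Poincar\'e series}
Let $I_\nu$, $M_{\kappa,\nu}$ and $W_{\kappa,\nu}$ be the usual Bessel and Whittaker functions. For real $s\geq1$ put $\calI_s(v)=2\pi\sqrt v\,I_{s-1/2}(2\pi v)$. With $Y=\pi|d|v/N$, define
\begin{align*}
\varphi_{0,s}(\tau)&=\calI_s(v)\,e(-u),\\
\varphi_{1/2,s}(\tau)&=\frac{Y^{-1/4}M_{-1/4,\,s/2-1/4}(Y)}{\Gamma(s+1/2)}\;e\left(-\frac{|d|u}{4N}\right)(\frake_h+\eps\frake_{-h}).
\end{align*}
These functions satisfy $(\Delta_k+\mu)\varphi_{k,s}=0$, where $\mu=(1-k)^2s(s-1)$. At $s=1$ they are
\[
\varphi_{0,1}=q^{-1}-\bar q,\qquad
\varphi_{1/2,1}=\left(1-\frac{\Gamma(1/2,Y)}{\sqrt\pi}\right)q^{-|d|/4N}(\frake_h+\eps\frake_{-h}).
\]
Denoting the full stabilizers of $\infty$ by $\Gamma_\infty$ and $\tilde\Gamma_\infty$, we let
\[
\Phi_s=\sum_{\gamma\in\Gamma_\infty\bs\Gamma_0(N)}\varphi_{0,s}\circ\gamma,\qquad
P_s=\sum_{\gamma\in\tilde\Gamma_\infty\bs\tilde\Gamma}\varphi_{1/2,s}|_{1/2,\rho}\,\gamma .
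\]
Both series converge absolutely for $s>3/2$. Their continuation is classical \cite{Ni,Fa}. We recall the argument in order to see that there is no pole at $s=1$.

\begin{lemma}\label{lem:cont}
The series $\Phi_s$ and $P_s$ continue real analytically to $s\geq1$, locally uniformly in $\tau$. The function $\Phi=\Phi_1$ satisfies the hypotheses of Lemma~\ref{lem:residue}. The function $P=P_1$ lies in $H$, and its principal part is $q^{-|d|/4N}(\frake_h+\eps\frake_{-h})$ plus a constant.
\end{lemma}

\begin{proof}
We use the following facts \cite{Ro}. On square integrable forms of weight $k\in\{0,1/2\}$, the operator $\Delta_k$ is essentially self-adjoint and nonnegative. Its kernel consists of holomorphic modular forms, and its spectrum below $(1-k)^2/4$ is discrete. In particular, it has a positive lower bound on the orthogonal complement of its kernel.

Let $\theta(v)$ be smooth, equal to $0$ for $v\leq2$ and to $1$ for $v\geq3$. We view $\theta\varphi_{k,s}$ as an automorphic function supported near $\infty$. For large $s$, write the Poincar\'e series as $\theta\varphi_{k,s}+R_s$. Comparison with an Eisenstein series without its leading term shows that $R_s$ is square integrable, and we have
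\[
(\Delta_k+\mu)R_s=\Psi_s,\qquad\text{where }\Psi_s=-(\Delta_k+\mu)(\theta\varphi_{k,s}).
\]
The function $\Psi_s$ is analytic in $s$ and supported in $2\leq v\leq3$. It has a single frequency in $u$, which is negative, and so it is orthogonal to all holomorphic modular forms. Hence $R_s=(\Delta_k+\mu)^{-1}\Psi_s$ continues analytically to $s\geq1$ with values in the domain of $\Delta_k$. By elliptic regularity it does so locally uniformly.

The function $\theta\varphi_{k,1}+R_1$ is harmonic. Near each cusp $R_1$ is harmonic and square integrable, and so its Fourier expansion consists of a constant and exponentially decaying terms. The remaining assertions follow.
\end{proof}

\begin{theorem}\label{thm:trace}
For every $T\in\T$ we have $\sqrt\Delta\;c^+_{P|T}(\Delta,r)=\Phi(TZ)$.
\end{theorem}

\begin{proof}
We may take $T=T_m$. Let $s>3/2$, and put $y_a=\sqrt{|d\Delta|}/2Na$.

We first compute $\Phi_s(T_mZ)$. Modulo $\Gamma_\infty$, the integral matrices of determinant $m$ with lower left entry divisible by $N$ are represented by $\kzxz{m/l}{j}{0}{l}\gamma$, where $l\mid m$, $j$ runs modulo $l$, and $\gamma\in\Gamma_\infty\bs\Gamma_0(N)$. The sum over $j$ removes all terms with $l>1$, and so $\Phi_s(T_mz)=\sum_\gamma\varphi_{0,s}(m\gamma z)$. The points $z_Q$ have stabilizer $\{\pm1\}$. Summing over them gives $\Phi_s(T_mZ_0)=\sum_aS_a(m)\calI_s(my_a)$. Since $\iota$ changes the sign of $b$, we find that
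\begin{equation}\label{eq:right}
\Phi_s(T_mZ)=\sum_{a\geq1}\big(\overline{S_a(m)}+\eps S_a(m)\big)\,\calI_s(my_a).
\end{equation}

We turn to $P_s$. For $\eps D>0$, write its coefficient of $e(|D|u/4N)\frake_j$ in the form $c_s(D,j)\,y^{-1/4}W_{1/4,\,s/2-1/4}(y)$, where $y=\pi|D|v/N$. By Lemma~\ref{lem:cont}, the number $c_s(D,j)$ is analytic for $s\geq1$. We have $c_1(D,j)=c_P^+(D,j)$, because $y^{-1/4}W_{1/4,1/4}(y)=e^{-y/2}$. For $s>3/2$, the usual double coset expansion (\cite[Theorem 1.9]{Br1}; the computation is the same for both signs) gives
\begin{multline*}
c_s(D,j)=\frac{2\pi\,e(-1/8)}{\Gamma(\frac{s+1}2)}\left|\frac dD\right|^{1/4}\sum_{c\geq1}\frac1c\,I_{s-1/2}\left(\frac{\pi\sqrt{|dD|}}{Nc}\right)\\
\times\sum_{\delta\,(c)^*}\overline{\langle\rho(\gamma)\frake_j,\frake_h+\eps\frake_{-h}\rangle}\;e\left(\eps\,\frac{\alpha d+\delta D}{4Nc}\right),
\end{multline*}
with $\gamma$ as in \eqref{eq:shintani}. Take $(D,j)=(\Delta n^2,rn)$, insert \eqref{eq:shintani}, and replace $\alpha$ by $-\alpha$. Changing the sign of $h$ conjugates $K_c(n)$, and so the inner sum equals
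\[
\frac{e(\eps/8)\,c}{\sqrt{2Nc}}\,\big(\overline{K_c(n)}+\eps K_c(n)\big).
\]
Since $e((\eps-1)/8)\sqrt\Delta=\sqrt{|\Delta|}$, we obtain
\[
\Gamma(\tfrac{s+1}2)\sqrt\Delta\;n\,c_s(\Delta n^2,rn)=\sum_{c\geq1}\big(\overline{K_c(n)}+\eps K_c(n)\big)\,\calI_s(ny_c).
\]
If $ln=m$, then $ny_c=my_{lc}$. Lemma~\ref{lem:sums} and \eqref{eq:right} therefore give
\[
\Gamma(\tfrac{s+1}2)\sqrt\Delta\sum_{ln=m}\chi_\Delta(l)\,n\,c_s(\Delta n^2,rn)=\Phi_s(T_mZ).
\]
Continue both sides to $s=1$ and use \eqref{eq:heckem}.
\end{proof}

\section{Hecke eigenforms and central derivatives}\label{sect:main}

Let $G=\sum\lambda_nq^n\in S_2(\Gamma_0(N))$ be a normalized newform with Fricke eigenvalue $\eps$, and hence with root number $-\eps$. Let $F=F_G$. By the Shimura correspondence and multiplicity one \cite{SZ,Sk1}, the equations $T_p=\lambda_p$ for $p\nmid2N\Delta$ cut out the line $\C G$ in $S_2(\Gamma_0(N))$ and a line $\C g$ in $S$. We choose $g$ with coefficients in $F$. The following theorem is the general form of Theorem~\ref{thm:intro}~(2); compare Theorems 7.6 and 7.8 of \cite{BO}.

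\begin{theorem}\label{thm:main}
Let $f\in H$ have principal part with coefficients in $F$, and suppose that $\xi f$ is a nonzero multiple of $g$. If $\Delta=1$, assume that $M^!$ contains no nonzero cusp form.
\begin{enumerate}
\item The coefficient $c_f^+(\Delta,r)$ either lies in $F$ or is transcendental.
\item Suppose that $(\Delta,N)=1$, or more generally that $\lambda_p=-1$ for all primes $p\mid(\Delta,N)$. Then $c_f^+(\Delta,r)\in F$ if and only if $L'(G,\chi_\Delta,1)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition at the primes $p\mid(\Delta,N)$ is not written out in \cite{BO}. It cannot be dropped, as we show in Section~\ref{sect:ex2}.
\end{remark}

We begin by choosing $d$. By \cite{Wa2} (see also the main theorem of \cite{BFH}), there is a quadratic field of discriminant $d$, with $\eps d<0$, in which all primes dividing $2N\Delta$ split and for which $L(G,\chi_d,1)\neq0$. This $d$ satisfies the conditions of Section~\ref{sect:heegner} for some $h$. For fundamental $d$ prime to $N$, Waldspurger's formula says that $|b_g(d,h)|^2$ is a nonzero multiple of $L(G,\chi_d,1)$; see \cite[\S II.4, Corollary 1]{GKZ} for $\eps=1$ and \cite{Sk2} for $\eps=-1$. Hence $b_g(d,h)\neq0$.

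Let $y^G\in J(\Qb)\otimes F$ be the $G$-isotypical component of the class of $Z_0-\deg(Z_0)(\infty)$. We use the Gross--Zagier formula \cite{GZ} in the form of \cite[Theorem 1.1]{CST}, which allows even discriminants and requires $\lambda_p\neq\chi(p)$ for $p\mid(d\Delta,N)$. This is the hypothesis of Theorem~\ref{thm:main}~(2). The formula states that $L(G,\chi_\Delta,s)L(G,\chi_d,s)$ vanishes at $s=1$, and that its derivative there is a nonzero multiple of the N\'eron--Tate height of $y^G$. Under that hypothesis we therefore have
\begin{equation}\label{eq:GZ}
y^G=0\quad\Longleftrightarrow\quad L'(G,\chi_\Delta,1)=0 .
\end{equation}

\begin{lemma}\label{lem:proj}
There is a $t\in\T$ with coefficients in $F$ which has the following properties.
\begin{enumerate}
\item[(i)] It acts on $S_2(\Gamma_0(N))$ and $S$ as the orthogonal projections onto $\C G$ and $\C g$, and on $J(\Qb)\otimes F$ as the projection onto the $G$-isotypical component.
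\item[(ii)] It takes every divisor to one of degree $0$, and every form in $H$ to one without constant term.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $T_p$ is diagonalizable on $S_2(\Gamma_0(N))\oplus S$ and has rational characteristic polynomial. Hence the projection onto its $\lambda_p$-eigenspace lies in $F[T_p]$. A finite product of these projections satisfies (i), because the action on the Jacobian factors through the action on $S_2(\Gamma_0(N))$. Now choose a prime $p\nmid\Delta$ with $p\equiv1\pmod{2N}$. Then $T_p$ multiplies degrees by $p+1$, and by \eqref{eq:hecke} it does the same to constant terms. Since $|\lambda_p|\leq2\sqrt p<p+1$, we may multiply our product by $(T_p-p-1)/(\lambda_p-p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f_0=P|t$ and $E=tZ$. By \eqref{eq:hecke} and Lemmas~\ref{lem:cont} and \ref{lem:proj}, the principal part of $f_0$ has coefficients in $F$, and $\xi f_0\in\C g$. By \eqref{eq:pairing}, both $(g,\xi f)$ and
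\begin{equation}\label{eq:f0}
(g,\xi f_0)=(g,\xi P)=2\,b_g(d,h)
\end{equation}
lie in $F^\times$. If $\kappa$ is their quotient, then $f-\kappa f_0\in M^!$. By Lemma~\ref{lem:weak}, it is enough to prove the theorem for $f_0$.

The divisor $E$ has degree $0$, avoids the cusps, and satisfies \eqref{eq:galois}. Theorem~\ref{thm:trace} and Lemma~\ref{lem:residue} give
\[
\sqrt\Delta\;c_{f_0}^+(\Delta,r)=-a_1(\eta_E).
\]
The divisor $t(\infty)$ has degree $0$ and is supported at $\infty$, and so it is zero. Hence $[tZ_0]=y^G$. Since $w_N$ commutes with $t$ and acts on $y^G$ by $\eps$, it follows from \eqref{eq:fricke} that $[E]=2\eps\,y^G$.

If $y^G=0$, then Lemma~\ref{lem:rational} shows that $c_{f_0}^+(\Delta,r)\in F$.

Conversely, suppose that $c_{f_0}^+(\Delta,r)$ is algebraic. By Riemann--Roch we can write $\eta_E=\omega_0+\omega$, where $\omega_0$ is defined over $\Qb$ and $\omega$ is holomorphic. Then $t\omega=\beta\,G\,dq/q$ for some $\beta\in\C$, and \eqref{eq:eta} gives
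\[
\eta_E=\eta_{E-tE}+t\omega_0+\beta\,G\,\frac{dq}q .
\]
The first term is defined over $\Qb$ by Lemma~\ref{lem:rational}, since $[E-tE]=0$. So is the second. Comparing first coefficients shows that $\beta$ is algebraic. Thus $\eta_E$ is defined over $\Qb$, and Proposition~\ref{prop:trans} gives $y^G=0$.

This proves (1), and (2) now follows from \eqref{eq:GZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $N=p$ and $\eps=1$, and use the identification at the end of Section~\ref{sect:vv}. By \eqref{eq:f0}, a suitable $F$-multiple of $f_0$ gives a form $f_g$. Any $f_g$ comes from a form $f$ as in Theorem~\ref{thm:main}, and $c_g^+(\Delta)=2c_f^+(\Delta,r)$. Since $N$ is prime, the case $\Delta=1$ is allowed. This proves (2).

For (1), applying $\xi_{1/2}$ to the expansion of $f_g$ gives $b_g(n)=-2\sqrt{\pi n}\,\|g\|^2\,\overline{c_g^-(-n)}$. In particular, $c_g^-(-n)$ is real. It remains to substitute this in Kohnen's formula \cite[Corollary 1]{K}, which for $\Delta<0$ with $\leg\Delta p=1$ states that
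\[
\frac{b_g(|\Delta|)^2}{\|g\|^2}=\frac{2\sqrt{|\Delta|}}{\pi}\cdot\frac{L(G,\chi_\Delta,1)}{\|G\|^2}.\qedhere
\]
\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Singular moduli}
We test the normalization of Theorem~\ref{thm:trace} on an example from \cite{Za}. Let $N=r=h=1$, $\Delta=5$ and $d=-3$. Then $\Phi$ is the $j$-function plus a constant, and $Z=2(z_{[1,1,4]})-2(z_{[2,1,2]})$. The two singular moduli are $(-191025\mp85995\sqrt5)/2$, and so the theorem gives $c_P^+(5,1)=-2\cdot85995$. This is as expected, since up to a multiple of $\sum_{n\in\Z}q^{n^2}$ the form $P$ corresponds to twice Zagier's form
\[
q^{-3}-248\,q+26752\,q^4-85995\,q^5+\cdots .
\]

\subsection{A discriminant dividing the level}\label{sect:ex2}
Let $G$ be the newform of level $11$, for which $\eps=-1$ and $\lambda_{11}=1$. Take $\Delta=-11$ and $r=11$. Since $r\equiv-r\pmod{22}$, every $f\in H$ has $c_f^+(-11,11)=0$. On the other hand, the twist of $G$ has level $121$, root number $+1$ and nonzero central value (it is the class 121D of \cite{Cr}). Its functional equation gives
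\[
L'(G,\chi_{-11},1)=-\left(\Gamma'(1)+\log\frac{11}{2\pi}\right)L(G,\chi_{-11},1)\neq0 .
\]
Thus the hypothesis in Theorem~\ref{thm:main}~(2) cannot be omitted.

\end{document}
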